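\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stab}{\operatorname{Stab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Penner type autoequivalences via kernels and cokernels]{A short proof that Penner type autoequivalences are strong pseudo-Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae and Lee proved that, on the $N$-Calabi--Yau category of a tree, every autoequivalence of Penner type is strong pseudo-Anosov.
We give a short proof which works with the homology of dg-modules and needs no twisted complexes.
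One exact sequence shows that, along any orbit, graded dimension vectors obey a linear recursion up to a bounded error.
A look at the top degree shows that this error cannot stop the growth.

The proof determines the mass of the iterates of every nonzero object up to a bounded factor, and their extreme phases up to a bounded summand.
The growth rates of the phases are computed from finitely many traces.
We show by an example that the first trace alone is not enough.
\end{abstract}

\maketitle

\section{Introduction}
\label{section introduction}

\subsection{Background and results}
Under the iterates of a pseudo-Anosov map of a closed surface, the lengths of all essential simple closed curves grow at one exponential rate \cite{Thurston}.
Penner \cite{Penner} produced such maps by composing positive Dehn twists along one multicurve with negative Dehn twists along another.
He obtained the rate as the Perron--Frobenius eigenvalue of an explicit matrix.

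Dimitrov, Haiden, Katzarkov, and Kontsevich \cite{DHKK} proposed a counterpart of pseudo-Anosov maps for triangulated categories.
In their dictionary, objects replace curves, and the mass $m_\sigma$ for a stability condition $\sigma$ replaces length.
Fan, Filip, Haiden, Katzarkov, and Liu \cite{FFHKL} took the common growth rate as the definition, and they studied products of spherical twists for the $A_2$ quiver through the Grothendieck group.
Fan and Filip \cite{FF} studied the growth of the maximal and minimal phases $\phi^\pm_\sigma$, and Bae and Lee \cite{BL} added it to the definition.

\begin{definition}
\label{def pA}
Let $\Phi$ be an autoequivalence of a triangulated category with a stability condition $\sigma$.
\begin{enumerate}
\item (\cite{FFHKL}) $\Phi$ is {\bf pseudo-Anosov} if there is $\lambda>1$ such that every nonzero object $E$ satisfies $\limsup_n \frac1n\log m_\sigma(\Phi^nE)=\log\lambda$.
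\item (\cite{BL}) $\Phi$ is {\bf strong pseudo-Anosov} if, in addition, there are $\lambda_\pm>1$ such that every nonzero $E$ satisfies $\limsup_n\frac1n\phi^+_\sigma(\Phi^nE)=\lambda_+$ and $\liminf_n\frac1n\phi^-_\sigma(\Phi^nE)=-\lambda_-$.
\end{enumerate}
\end{definition}

The main theorem of Bae and Lee \cite[Theorem 1.3]{BL} says that Penner's recipe, applied to spherical twists on the Calabi--Yau category of a tree, yields strong pseudo-Anosov autoequivalences whose growth rates can be computed by an algorithm.
We reprove it in the following sharper form.
Below, $M_\Phi(t)$ is an explicit product of elementary matrices of Laurent polynomials (Definition \ref{def matrix}), and $\deg^+$ and $\deg^-$ denote the highest and lowest exponents of $t$.

\begin{thm}[= Theorems \ref{thm mass} and \ref{thm phase}]
\label{thm main}
Let $T$ be a finite tree with vertex set $V$ and at least one edge, let $N\geq3$, and let $\D$ be the finite dimensional derived category of the Ginzburg dg-algebra $\Gamma_NT$.
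Let $\Phi:\D\to\D$ be of Penner type.
Write $\lambda$ for the spectral radius of $M_\Phi(1)$, and put
\begin{equation}
\label{eqn theta}
\theta^+=\max_{1\leq q\leq|V|}\tfrac1q\deg^+\tr\big(M_\Phi(t)^q\big),\qquad
\theta^-=\min_{1\leq q\leq|V|}\tfrac1q\deg^-\tr\big(M_\Phi(t)^q\big).
\end{equation}
Then, for every nonzero $E\in\D$ and every $\sigma\in\stab^\dagger(\D)$, the following hold as $n\to\infty$.
\begin{enumerate}
\item (Theorem \ref{thm mass}.) $\log m_\sigma(\Phi^nE)=n\log\lambda+O(1)$, and $\lambda\geq2$.
\item (Theorem \ref{thm phase}.) $\phi^\pm_\sigma(\Phi^nE)=n\theta^\pm+O(1)$, and $\pm\theta^\pm\geq N-1$.
\end{enumerate}
In particular, $\Phi$ is strong pseudo-Anosov.
\end{thm}

The existence of an edge is implicit in \cite{BL}: for a single vertex, the twist acts on objects as a shift.

The difficulty of the theorem lies in the words ``every nonzero $E$'', since cancellation can occur when $\Phi$ is applied to a general object.
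The proof in \cite[Sections 3 and 6--9]{BL}, which is the only earlier proof that we know, follows this cancellation arrow by arrow in twisted complexes.
It first treats the ``categorically carried-by'' objects.
It then shows, by long case analyses, that a larger class of ``partially carried-by'' objects is invariant and meets every orbit.
The phases are computed with Puiseux series.

We treat all objects at once, and we bound the cancellation without locating it.
The case analyses are replaced by Lemmas \ref{lem one twist} and \ref{lem unbounded}.
No result of \cite{BL} is used.
Besides the foundational facts recalled in Section \ref{section setting}, we need only the Perron--Frobenius theorem.

Several ideas are borrowed.
The matrices $M_\Phi$ come from \cite{Penner,BCJKL,BL}.
The observation that a certain ``$y$-rank'' never increases is due to Bae and Lee \cite[Section 8.1]{BL}; Lemma \ref{lem one twist} (2) is a graded version for homology, where it follows from naturality.
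Lemma \ref{lem one twist} (3) is a derived form of the reflection functors of \cite{BGP,BK}.
Its proof uses the standard resolution of a simple module, as in \cite{KY} for $N=3$ and \cite{MY} for $N=2$.
Formula \eqref{eqn theta} is the maximum cycle mean of max-plus algebra \cite{CG}.

\begin{remark}
Two rules for the growth of phases are given in \cite{BL}.
The first \cite[Section 9.2]{BL} uses the eigenvalues of $M_\Phi(t)$, and \eqref{eqn theta} is an elementary substitute for it.
The second \cite[Section 9.3]{BL} is a shortcut which amounts to keeping only $q=1$ in \eqref{eqn theta}.
Section \ref{subsection tripod} shows that this shortcut can fail.
This does not affect the statement of \cite[Theorem 1.3]{BL}.
\end{remark}

\subsection{Further directions}
Our argument uses only that $T$ is connected and bipartite.
Thus it applies without change to any finite connected bipartite simple graph with an edge, directed from one part to the other.
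See \cite{Lee} for Penner type maps on plumbings along more general quivers.
We do not discuss the applications to entropy and translation length given in \cite{BL}.
It would be interesting to know what remains true for $N=2$, where the proof of Lemma \ref{lem unbounded} breaks down.

Section \ref{section setting} fixes the setting and explains the idea.
Section \ref{section preparations} contains the lemmas, Sections \ref{section mass} and \ref{section phase} prove the two halves of Theorem \ref{thm main}, and Section \ref{section examples} gives examples.

\section{Settings and the main idea}
\label{section setting}

\subsection{Setting}
Fix a field $\Bbbk$ and a {\bf sign convention}, that is, a partition $V=V_+\sqcup V_-$ such that each edge joins the two parts.
The letters $u$ and $w$ always denote vertices in $V_+$ and $V_-$ respectively, and $\sim$ denotes adjacency.
All gradings are homological, so the shift $[1]$ raises degrees by one.

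The dg-algebra $\Gamma=\Gamma_NT$ \cite{Ginzburg,Keller} is the path algebra with the following arrows, for $u\sim w$ and $v\in V$:
\[x_{wu}:u\to w\ \text{ of degree }0,\qquad y_{uw}:w\to u\ \text{ of degree }N-2,\qquad z_v:v\to v\ \text{ of degree }N-1.\]
Paths are composed from right to left, $e_v$ is the trivial path at $v$, and
\[dx_{wu}=dy_{uw}=0,\qquad dz_u=\sum_{w\sim u}y_{uw}x_{wu},\qquad dz_w=-\sum_{u\sim w}x_{wu}y_{uw}.\]
In the derived category of left dg-modules, let $\Hom_\bullet(X,Y)$ be the graded space with $\Hom(X[i],Y)$ in degree $i$.
Let $\D$ be the full subcategory of those $E$ whose total homology $H(E)$ is finite dimensional.
Put
\[H_v(E):=e_vH(E)=\Hom_\bullet(\Gamma e_v,E).\]

The category $\D$ is $N$-Calabi--Yau \cite{Keller}, and the one dimensional module $S_v$ at the vertex $v$, placed in degree $0$, is spherical.
Its twist $\tau_v$ is an autoequivalence \cite{ST}, and evaluation and coevaluation give exact triangles
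\begin{equation}
\label{eqn triangles}
\Hom_\bullet(S_v,E)\otimes S_v\to E\to\tau_vE,\qquad
\tau_v^{-1}E\to E\to\Hom_\bullet(E,S_v)^*\otimes S_v.
\end{equation}

\begin{definition}[\cite{BL}]
Put $\alpha_u:=\tau_u$ for $u\in V_+$ and $\alpha_w:=\tau_w^{-1}$ for $w\in V_-$.
A {\bf positive word} is a composition of functors $\alpha_v$.
An autoequivalence $\Phi$ is of {\bf Penner type} if $\Phi$ or $\Phi^{-1}$ is a positive word in which every $\alpha_v$ occurs.
\end{definition}

\begin{definition}
\label{def matrix}
For a graded space $U$, write $\dim_tU=\sum_i(\dim U_i)t^i$.
\begin{enumerate}
\item The {\bf graded dimension vector} of $E\in\D$ is $p(E):=(\dim_tH_v(E))_{v\in V}$.
\item For $\epsilon=\pm1$, let $M_{\tau_v^\epsilon}(t)$ be the matrix which replaces the coordinate $f_v$ of a column vector $f$ by
\[t^{-\epsilon(N-1)}f_v+\sum_{v'\sim v}f_{v'}\]
and keeps the other coordinates.
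For a word $\Psi$ in the $\tau_v^{\pm1}$, let $M_\Psi=M_\Psi(t)$ be the product of the matrices of its letters, in the same order.
\end{enumerate}
\end{definition}

For Laurent polynomials, and for vectors and matrices of them, $f\leq g$ means that all coefficients of $g-f$ are nonnegative.
The degrees $\deg^\pm$ are taken over all entries, with $\deg^+0=-\infty$.
The standard basis vectors are written $\vec e_v$.

\subsection{Stability conditions}
The standard $t$-structure of $\D$ is bounded, and its heart is the category of finite dimensional modules over $H_0(\Gamma)$.
Together with the central charge $Z(S_v)=\sqrt{-1}$, it defines a stability condition $\sigma_\star$.
The connected component of $\sigma_\star$ in $\stab(\D)$ is denoted by $\stab^\dagger(\D)$, and it is the component used in \cite{BL}.
Every nonzero object of the heart is $\sigma_\star$-semistable of phase $\frac12$.
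Hence $m_{\sigma_\star}(E)=\dim H(E)$ and $\phi^\pm_{\sigma_\star}(E)=\deg^\pm p(E)+\frac12$.

By \cite[Proposition 8.1]{Bridgeland}, the topology of $\stab(\D)$ is induced by the generalized metric
\[d(\sigma,\sigma')=\sup_{E\neq0}\Big\{|\phi^+_\sigma(E)-\phi^+_{\sigma'}(E)|,\ |\phi^-_\sigma(E)-\phi^-_{\sigma'}(E)|,\ \Big|\log\frac{m_\sigma(E)}{m_{\sigma'}(E)}\Big|\Big\},\]
which is therefore finite on each component.
So for fixed $\sigma\in\stab^\dagger(\D)$ we have, uniformly in $E\neq0$,
\begin{equation}
\label{eqn dictionary}
\log m_\sigma(E)=\log\dim H(E)+O(1),\qquad\phi^\pm_\sigma(E)=\deg^\pm p(E)+O(1).
\end{equation}
Thus Theorem \ref{thm main} is a statement about the vectors $p(\Phi^nE)$.

\subsection{The other sign convention}
\label{subsection symmetries}
Let $\Gamma'$ and $\D'$ be defined with $V_+$ and $V_-$ exchanged.
There are two ways to pass from $\D$ to $\D'$.
In both, signs are absorbed by replacing some $z_v$ with $-z_v$.

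{\em Regrading.}
Replace $e_wE$ by $e_wE[N-2]$ for all $w\in V_-$.
Now the arrows $y$ act with degree $0$, and the arrows $x$ with degree $N-2$.
This gives an equivalence $\D\to\D'$.
It sends each $S_v$ to a shift of $S_v$, so it commutes with each $\tau_v$.
It preserves $\dim H(E)$ and changes $\deg^\pm p(E)$ by at most $N-2$.
The inverse of a positive word for $\D$ is a positive word for $\D'$.
Hence, by \eqref{eqn dictionary}, {\em we may and do assume that $\Phi$ itself is a positive word containing every $\alpha_v$.}

{\em Duality.}
Since $\Gamma^{\mathrm{op}}\cong\Gamma'$, the linear dual $E\mapsto E^*$ is an anti-equivalence $\D\to\D'$.
It transposes the action of each arrow, fixes each $S_v$, and exchanges the two triangles \eqref{eqn triangles}.
So $(\tau_v^{\pm1}E)^*\cong\tau_v^{\mp1}(E^*)$, that is, $(\alpha_vE)^*\cong\alpha_v(E^*)$.
Thus duality takes positive words to positive words, and it replaces $t$ by $t^{-1}$ in both $p(E)$ and $M_\Phi(t)$.

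\subsection{The main idea}
The cycle $y:=\sum_{u\sim w}y_{uw}$ acts on $H(E)$, naturally in $E$, and raises degrees by $N-2$.
Put
\[r(E):=\dim_t\big(yH(E)\big).\]
We will see that $p(\Phi E)$ equals $M_\Phi\,p(E)$ up to an error controlled by $r(E)$, and that $r(\Phi E)\leq r(E)$.
Hence the errors along an orbit have bounded size and stay in a fixed range of degrees.
On the other hand, $y$ kills the top degree, and this forces every orbit to reach arbitrarily high degrees.
In those degrees the matrix acts with no error.

\section{Preparations for the proof of Theorem \ref{thm main}}
\label{section preparations}

\subsection{The effect of one twist}
The arrows $y_{uw}$ at a given vertex define maps
\[y_u:\bigoplus_{w\sim u}H_w(E)\to H_u(E),\qquad y_w:H_w(E)\to\bigoplus_{u\sim w}H_u(E).\]
Kernels carry the grading of the source.
Images and cokernels carry the grading of the target.

\begin{lem}
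\label{lem one twist}
Let $E\in\D$ and $v\in V$.
\begin{enumerate}
\item $H_{v'}(\alpha_vE)\cong H_{v'}(E)$ for all $v'\neq v$.
\item $r(\alpha_vE)\leq r(E)$.
\item For $u\in V_+$ and $w\in V_-$, there are isomorphisms of graded vector spaces
\[H_u(\alpha_uE)\cong\ker y_u\oplus(\coker y_u)[1-N],\qquad H_w(\alpha_wE)\cong\coker y_w\oplus(\ker y_w)[N-1].\]
\end{enumerate}
\end{lem}

\begin{proof}
Duality exchanges $V_+$ with $V_-$ and kernels with cokernels, and it preserves ranks.
So it is enough to treat $v=u\in V_+$.

The cone of $\eta:E\to\tau_uE$ is a sum of shifts of $S_u$.
Hence $\eta$ is bijective on $H_{v'}$ for $v'\neq u$, which is (1).
In particular it is bijective on $H_-:=\bigoplus_{w\in V_-}H_w$.
Therefore
\[yH(\tau_uE)=yH_-(\tau_uE)=y\,\eta\big(H_-(E)\big)=\eta\big(yH(E)\big),\]
which gives (2).

Let $\pi:\Gamma e_u\to S_u$ be the projection, and let $R$ be its kernel.
The functor $H_u=\Hom_\bullet(\Gamma e_u,-)$ turns the evaluation map in \eqref{eqn triangles} into
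\[\pi^*:\Hom_\bullet(S_u,E)\to\Hom_\bullet(\Gamma e_u,E).\]
So $H_u(\tau_uE)\cong\coker\pi^*\oplus(\ker\pi^*)[1]\cong\Hom_\bullet(R,E)$, where the second isomorphism comes from the triangle $R\to\Gamma e_u\to S_u$.
Sorting the nontrivial paths out of $u$ by their first arrow gives
\[R=\bigoplus_{w\sim u}\Gamma x_{wu}\oplus\Gamma z_u.\]
The formula for $dz_u$ then says that $R$ is the cone of
\[\Gamma e_u[N-2]\to\bigoplus_{w\sim u}\Gamma e_w,\qquad e_u\mapsto(y_{uw})_w.\]
The functor $\Hom_\bullet(-,E)$ turns this map into $y_u$, up to sign.
We obtain an exact sequence
\[0\to(\coker y_u)[1-N]\to\Hom_\bullet(R,E)\to\ker y_u\to0,\]
and (3) follows.
\end{proof}

\subsection{A recursion with bounded error}

\begin{lem}
\label{lem error}
For each positive word $\Psi$, there is a vector $b_\Psi\geq0$ of Laurent polynomials such that, for all $E\in\D$,
\[M_\Psi\,p(E)-r(E)\,b_\Psi\ \leq\ p(\Psi E)\ \leq\ M_\Psi\,p(E).\]
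\end{lem}

\begin{proof}
First let $\Psi=\alpha_v$.
The image of $y_v$ is a quotient of $yH(E)$ if $v\in V_+$, and a subspace of it if $v\in V_-$.
So $\rho:=\dim_t(\operatorname{im}y_v)$ satisfies $0\leq\rho\leq r(E)$.
By Lemma \ref{lem one twist} (1), (3) and rank--nullity,
\[p(\alpha_vE)=M_{\alpha_v}p(E)-\rho\,b_{\alpha_v},\quad\text{where}\quad b_{\alpha_u}=(t^{2-N}+t^{1-N})\vec e_u,\quad b_{\alpha_w}=(1+t)\vec e_w.\]
For longer words, induct with $b_{\alpha_v\Psi}=M_{\alpha_v}b_\Psi+b_{\alpha_v}$.
This works because $M_{\alpha_v}\geq0$, and because $r(\Psi E)\leq r(E)$ by Lemma \ref{lem one twist} (2).
\end{proof}

From now until Section \ref{section examples}, fix $E\neq0$ and write $M=M_\Phi$, $p_n=p(\Phi^nE)$ and $c_k=r(E)\,b_{\Phi^k}$.
Since $r(\Phi^nE)\leq r(E)$, Lemma \ref{lem error} gives
\begin{equation}
\label{eqn recursion}
M^kp_n-c_k\ \leq\ p_{n+k}\ \leq\ M^kp_n\qquad(n\geq0,\ k\geq1).
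\end{equation}
The point is that $c_k$ does not depend on $n$.

\begin{lem}
\label{lem matrix}
\mbox{}
\begin{enumerate}
\item All large powers of $M$ have no zero entry. Moreover $\lambda\geq2$, and there is a row vector $\xi$ with positive entries such that $\xi M(1)=\lambda\xi$.
\item $\theta^+\geq N-1$, and $\deg^+(M^kf)\to\infty$ as $k\to\infty$ for every nonzero vector $f\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be the adjacency matrix of $T$.
Then $M_{\alpha_v}(1)=I+A_v$, where $A_v$ keeps row $v$ of $A$ and is zero elsewhere.
Every letter occurs in $\Phi$, so $M(1)\geq I+A$.
Since $T$ is connected and has an edge, large powers of $M(1)$ are positive and all row sums of $M(1)$ are at least $2$.
Now (1) follows from the Perron--Frobenius theorem.

Multiplying diagonal entries gives $M_{ww}\geq t^{j(N-1)}$, where $j\geq1$ counts the occurrences of $\alpha_w$ in $\Phi$.
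Together with (1), this gives (2).
\end{proof}

\subsection{Every orbit reaches high degrees}

\begin{lem}
\label{lem unbounded}
The sequence $\deg^+p_n$ is not bounded above.
\end{lem}

\begin{proof}
Let $E=E_0,E_1,E_2,\dots$ be obtained by applying the letters of $\Phi$ one at a time, periodically.
Put $\delta=\limsup_j\deg^+p(E_j)$.
One letter raises $\deg^+p$ by at most $N-1$, so it suffices to show that $\delta=+\infty$.

Suppose that $\delta=-\infty$.
Then $\deg^+r(E_j)\to-\infty$.
As $0\leq r(E_j)\leq r(E)$, we get $r(\Phi^nE)=0$ for some $n$.
Lemma \ref{lem error} gives $p_{n+k}=M^kp_n$ for all $k$.
Since $p_n\neq0$, this contradicts Lemma \ref{lem matrix} (2).

Suppose that $\delta$ is finite, and choose $j_0$ with $\deg^+p(E_j)\leq\delta$ for all $j\geq j_0$.
We use Lemma \ref{lem one twist} (1) and (3) twice.
\begin{itemize}
\item Let $w\in V_-$ and $j\geq j_0$. If $H_w(E_j)$ were nonzero in degree $\delta$, it would remain so until the next application of $\alpha_w$. At that moment its degree $\delta$ part lies in $\ker y_w$, because $y_w$ raises degrees by $N-2>0$. So $\alpha_w$ would create homology in degree $\delta+N-1$, which is impossible. Hence $H_w(E_j)$ lies in degrees $<\delta$.
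\item Let $u\in V_+$. Whenever $\alpha_u$ is applied after time $j_0$, the space $\ker y_u$ lies in degrees $<\delta$ by the previous item, and so does $(\coker y_u)[1-N]$. Hence $H_u$ lies in degrees $<\delta$ from the first such application on.
\end{itemize}
Thus $\deg^+p(E_j)\leq\delta-1$ for all large $j$, contradicting the definition of $\delta$.
\end{proof}

\begin{lem}
\label{lem free growth}
Fix $k\geq1$. There are arbitrarily large integers $d$ such that $p_{n+k}\geq t^dM^k\vec e_v$ for some $n$ and $v$.
\end{lem}

\begin{proof}
By Lemma \ref{lem unbounded}, there are arbitrarily large $d$ with $p_n\geq t^d\vec e_v$ for some $n$ and $v$.
Then $p_{n+k}\geq t^dM^k\vec e_v-c_k$ by \eqref{eqn recursion}.
For large $d$, the two terms on the right have no power of $t$ in common.
Since $p_{n+k}\geq0$, the term $c_k$ can be dropped.
\end{proof}

\section{Pseudo-Anosov and the stretching factor}
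\label{section mass}

\begin{thm}[= Theorem \ref{thm main} (1)]
\label{thm mass}
For every nonzero $E\in\D$ and $\sigma\in\stab^\dagger(\D)$, we have $\log m_\sigma(\Phi^nE)=n\log\lambda+O(1)$, where $\lambda\geq2$.
\end{thm}

\begin{proof}
Take $\xi$ from Lemma \ref{lem matrix}, which also gives $\lambda\geq2$.
Put $a_n=\xi\,p_n(1)$ and $C=\xi\,c_1(1)$.
By \eqref{eqn recursion},
\[\lambda a_n-C\leq a_{n+1}\leq\lambda a_n,\qquad\text{and hence}\qquad a_{n+1}-C\geq\lambda(a_n-C).\]
By Lemma \ref{lem free growth}, for each $k$ some term $a_{n+k}$ is at least $\lambda^k\min_v\xi_v$.
So there is $n_0$ with $a_{n_0}>C$, and
\[\lambda^{n-n_0}(a_{n_0}-C)\leq a_n\leq\lambda^na_0\qquad(n\geq n_0).\]
The ratio $a_n/\dim H(\Phi^nE)$ lies between $\min_v\xi_v$ and $\max_v\xi_v$.
Now apply \eqref{eqn dictionary}.
\end{proof}

\section{Strong pseudo-Anosov and the growth of phases}
\label{section phase}

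\begin{thm}[= Theorem \ref{thm main} (2)]
\label{thm phase}
For every nonzero $E\in\D$ and $\sigma\in\stab^\dagger(\D)$, we have $\phi^\pm_\sigma(\Phi^nE)=n\theta^\pm+O(1)$, where $\pm\theta^\pm\geq N-1$.
\end{thm}

\begin{proof}
By duality, it is enough to treat the upper sign.
By Lemma \ref{lem matrix} (2) and \eqref{eqn dictionary}, it remains to show that $\deg^+p_n=n\theta^++O(1)$.

{\em Upper bound.}
A monomial in an entry of $M^n$ is a product of monomials taken from $M_{v_nv_{n-1}},\dots,M_{v_1v_0}$, for some vertices $v_0,\dots,v_n$.
If $n\geq|V|$, then $v_i=v_{i+q}$ for some $i$ and some $1\leq q\leq|V|$.
Since $M\geq0$, the product of the $q$ corresponding factors occurs in $\tr(M^q)$, so its degree is at most $q\theta^+$.
Remove these factors, and repeat until fewer than $|V|$ remain.
This shows that $\deg^+M^n\leq n\theta^++O(1)$.
As $p_n\leq M^np_0$, the same bound holds for $\deg^+p_n$.

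{\em Lower bound.}
By \eqref{eqn theta}, there are $q$ and $v$ with $(M^q)_{vv}\geq t^{q\theta^+}$.
Apply Lemma \ref{lem free growth} with a $k$ for which $M^k$ has no zero entry.
We get $n_0$ and $d>\deg^+c_q$ with $p_{n_0}\geq t^d\vec e_v$.
By \eqref{eqn recursion}, the vectors $p_{n+q}$ and $M^qp_n$ agree in all degrees $\geq d$, for every $n$.
Since $\theta^+>0$, induction gives
\[p_{n_0+jq}\geq t^{d+jq\theta^+}\vec e_v\qquad(j\geq0).\]
Given $n\geq n_0$, choose $j$ with $n\leq n_0+jq<n+q$.
One application of $\Phi$ raises $\deg^+p$ by at most $\deg^+M$, so
\[\deg^+p_n\geq\deg^+p_{n_0+jq}-q\deg^+M\geq d+(n-n_0)\theta^+-q\deg^+M.\qedhere\]
\end{proof}

Since $N-1>1$, Definition \ref{def pA} is satisfied with $\lambda_\pm=\pm\theta^\pm$.
This completes the proof of Theorem \ref{thm main}.

\section{Examples}
\label{section examples}

\subsection{The tree $A_2$}
For $\Phi=\tau_u\tau_w^{-1}$, we have
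\[M_\Phi(t)=\begin{bmatrix}t^{1-N}&1\\0&1\end{bmatrix}\begin{bmatrix}1&0\\1&t^{N-1}\end{bmatrix}=\begin{bmatrix}1+t^{1-N}&t^{N-1}\\1&t^{N-1}\end{bmatrix}.\]
Thus $\lambda=\frac12(3+\sqrt5)$ and $\theta^\pm=\pm(N-1)$, in agreement with \cite[Section 11]{BL}.

\subsection{An example where the first trace is not enough}
\label{subsection tripod}
Let $T$ have a center $o\in V_-$ and three legs $\{u_i,w_i\}$ with $o\sim u_i\sim w_i$, indexed by $i\in\Z/3$.
Put
\[\Psi_i=\tau_{u_{i+2}}\,\tau_o^{-1}\,\tau_{u_i}\,\tau_{w_i}^{-10},\qquad\Phi=\Psi_3\Psi_2\Psi_1.\]
Then $\Phi$ is of Penner type. We claim that
\begin{equation}
\label{eqn tripod}
\deg^+\tr M_\Phi\leq13(N-1),\qquad\deg^+\tr(M_\Phi^2)\geq27(N-1).
\end{equation}

By Definition \ref{def matrix}, the matrix of a positive word counts the journeys of a token on $T$, as the word is read from right to left.
At the letter $\alpha_v$, a token on $v$ stays there, and it scores $+1$ if $v\in V_-$ and $-1$ if $v\in V_+$.
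Any other token scores $0$; it may stay, or move to $v$ if it is adjacent to $v$.
A journey of total score $s$ contributes $t^{s(N-1)}$, and the trace counts the closed journeys.

A token that scores on $w_i$ must begin $\Psi_i$ on leg $i$.
It cannot end $\Psi_i$ on leg $i+1$, because $\Psi_i$ has no letter from that leg.
So it does not score on $w_{i+1}$ in the next block.
A closed journey for $\Phi$ can be read cyclically, and any two of its three blocks are then consecutive.
Hence it scores on at most one $w_i$.
It gains at most $10$ there and at most $3$ on $o$, which proves the first inequality.

During $\Psi_i$, a token can travel $u_i\to w_i\to u_i\to o\to u_{i+2}$ and score $9$.
It can wait on $u_{i+2}$ during $\Psi_{i+1}$ at no cost, and then repeat the pattern in $\Psi_{i+2}$.
After the six blocks of $\Phi^2$, a token that started on $u_1$ is back on $u_1$ with score $27$.
This proves the second inequality.

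By \eqref{eqn tripod}, $\theta^+\geq\frac{27}2(N-1)$ exceeds the degree of every diagonal entry of $M_\Phi(t)$.
So the diagonal rule of \cite[Section 9.3]{BL} does not hold for this $\Phi$.
Its proof assumes that two walks on a tree which exchange their endpoints must collide, whereas at a branch point one of them can step aside.

\end{document}
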